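\documentclass [12pt,a4paper]{article}
\usepackage {amsmath,amscd,amsfonts,latexsym,theorem}

\newcommand {\cc}{\mathcal {C}}
\newcommand {\EE}{\mathcal {E}}
\newcommand {\FF}{\mathcal {F}}
\newcommand {\MM}{\mathcal {M}}
\newcommand {\OO}{\mathcal {O}}
\newcommand {\QQ}{\mathcal {Q}}
\newcommand {\TT}{\mathcal {T}}
\newcommand {\CC}{\mathbb {C}}
\newcommand {\KK}{\mathbb {K}}
\newcommand {\PP}{\mathbb {P}}
\newcommand {\Hom}{\operatorname {Hom}}
\newcommand {\Ext}{\operatorname {Ext}}
\newcommand {\EExt}{\operatorname {\mathcal{E}\mathit{xt}}}
\renewcommand {\labelenumi}{(\roman {enumi})}

\newtheorem {prop}{Proposition}[section]
\newtheorem {lemma}[prop]{Lemma}
{ \theorembodyfont {\rmfamily}
  \newtheorem {definition}[prop]{Definition}
}
\newenvironment {proof}{\textsc {Proof.~}}{~$\Box$\par\vspace{4mm}}
\newenvironment {example}{\textsc {Example.~}}{\par\vspace{4mm}}

\begin {document}

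\centerline {\Huge General curves on elliptic surfaces}
\vspace {2mm}
\centerline {\Huge and Ulrich bundles of rank three}
\vspace {8mm}
\centerline {Claude. Autonomous unpublished manuscript}
\vspace {8mm}

\begin {abstract}
  We show that a very general curve of genus $g$ moves in a linear system on a
  surface of Kodaira dimension zero or one if and only if $ g \le 12 $. This
  replaces Sernesi's bound $ g \le 16 $ by the sharp one. Apart from products,
  the bound also holds for singular curves moving in arbitrary algebraic
  families. It is attained because the general curve of genus 12, which lies
  on no K3 surface, is a hyperplane section of an elliptic surface of degree
  15 in $ \PP^6 $.
\end {abstract}

\vspace {5mm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section {Introduction} \label {intro}

The birational geometry of the moduli space $ M_g $ is closely tied to the
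surfaces on which a general curve of genus $g$ can move. Let us recall the
connection. If such a curve $C$ belongs to a pencil on a surface $S$ which is
not birational to $ C \times \PP^1 $, then the pencil defines a rational curve
through a general point of $ M_g $. Conversely, every such rational curve comes
from a pencil on some surface. One would therefore like to know, for each class
of surfaces in the Enriques-Kodaira classification, up to which genus this can
happen.

The best known case is that of K3 surfaces. They have 19 moduli, and a curve
of genus $g$ on one of them moves with $g$ parameters. So a general curve can
only occur if
  \[ 3g - 3 \le 19 + g, \qquad \mbox {i.e.} \quad g \le 11. \]
S. Mori and S. Mukai \cite {MM} proved that this bound is attained. The other
non-ruled surfaces were studied by E. Sernesi \cite {S} by means of the
deformation theory of fibrations. He obtained $ g \le 11 $ for all surfaces of
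Kodaira dimension zero, and $ g \le 16 $ for those of Kodaira dimension one.
To our knowledge it has remained open whether any of the genera
$ 12,\dots,16 $ really occurs.

We settle this question here. For the upper bound, we do not try to control the
obstructions to deforming $S$ together with its pencil. Instead we blow $S$
down to its minimal model, where $C$ acquires multiple points, and count
parameters there. The number and the position of the blown up points then drop
out, and what remains is governed by the Petri theorem on $C$.

The count leaves room for exactly one genus beyond the K3 range. To show that
this genus occurs, we describe a general curve of genus 12 by two sections of a
rank three Ulrich bundle on an intersection $W$ of two quadrics in $ \PP^5 $.
The main step is to extend such a bundle to an intersection $X$ of two quadrics
in $ \PP^6 $. By a degeneration, this is reduced to extending three lines in
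$W$ to three planes in $X$, which is a problem in linear algebra. Altogether we
obtain the following (propositions \ref {bound}, \ref {twelve} and \ref
{final}):

\begin {it}
  Let $C$ be a very general curve of genus $ g \ge 3 $. Then $C$ moves in a
  linear system of positive dimension on some smooth projective surface of
  Kodaira dimension 0 or 1 if and only if $ g \le 12 $.

  More precisely, if $ g \ge 13 $ and a curve with normalization $C$ moves in
  a family of curves of geometric genus $g$ on such a surface, then the surface
  is birational to the product of $C$ with an elliptic curve. On the other
  hand, the general curve of genus 12 is a hyperplane section of a smooth
  minimal elliptic surface of degree 15 in $ \PP^6 $ with $ p_g = 2 $ and
  $ q = 0 $.
\end {it}

In particular, for $ g \ge 13 $ every non-ruled surface carrying a pencil of
curves of genus $g$ with very general moduli is of general type.

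The relation between rank three Ulrich bundles on the threefold $W$ and curves
of degree 15 and genus 12 is due to Y. Cho, Y. Kim and K.-S. Lee \cite {CKL}.
The idea of obtaining Ulrich bundles by deformation from ideal sheaves of lines
was used on threefolds by M. Lahoz, E. Macr\`\i\ and P. Stellari \cite {LMS},
and later in \cite {CKL} and \cite {CFK}. What we add to this is the passage
from $W$ to the fourfold $X$.

In section \ref {moving} we estimate the number of parameters of a curve on a
surface, and of an elliptic surface. Section \ref {upper} combines these
estimates to prove the upper bound. Section \ref {planes} deals with lines and
planes on intersections of two quadrics. It is applied in section \ref
{restriction} to find an Ulrich bundle on $X$ such that every deformation of
its restriction to $W$ extends. In section \ref {construction} we construct the
surfaces in genus 12 and conclude with some remarks.

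\textbf {Notations and Conventions.} All varieties are complex, and surfaces
are smooth and projective. Fields of definition are algebraically closed
subfields of $ \CC $. Their transcendence degree is taken over $ \mathbb {Q} $
unless another field is named.

A smooth curve $C$ of genus $ g \ge 3 $ is called \emph {very general} if it
has no field of definition of transcendence degree less than $ 3g-3 $. This
excludes countably many proper subvarieties of $ M_g $. Such a curve has no map
of degree greater than one onto a curve of positive genus, by the Hurwitz
formula. By Gieseker's theorem \cite {G}, the \emph {Petri map}
  \[ H^0 (L) \otimes H^0 (\omega_C \otimes L^{-1}) \to H^0 (\omega_C) \]
is injective for every line bundle $L$ on it.

For Jacobian fibrations, Weierstrass equations and the canonical bundle formula
of elliptic surfaces we refer to \cite {FM}, ch.\ I. A sheaf is called \emph
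{acyclic} if all its cohomology groups vanish, including $ H^0 $.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section {Moving curves and their parameters} \label {moving}

A smooth curve on a surface may become singular when the surface is blown down.
We therefore use a notion of motion which allows singularities.

\begin {definition} \label {moves}
  Let $C$ be a smooth projective curve of genus $ g \ge 3 $. We say that $C$
  \emph {moves on} a surface $S$ if $C$ is a fibre of a smooth projective
  family of curves $ \cc \to T $ over a smooth connected curve, and there is a
  dominant morphism $ \cc \to S $ whose restriction $ \nu: C \to S $ is
  birational onto its image.

  For any morphism $ \nu: C \to S $ we set $ L_\nu = \omega_C \otimes \nu^*
  \omega_S^{-1} $.
\end {definition}

\begin {example}
  If $ C \subset S $ and $ \dim |C| > 0 $, then $C$ moves on $S$: take the
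  smooth members of a pencil containing $C$. If $E$ is an elliptic curve, then
  every $C$ moves on $ C \times E $, which has Kodaira dimension one. So these
  products will have to be excluded.
\end {example}

If $C$ moves on $S$, then it moves on every blow-down of $S$, since the
exceptional curves are rational. The next lemma is the only consequence of the
motion that we will use.

\begin {lemma} \label {section}
  In the situation of definition \ref {moves} we have $ h^0 (L_\nu) > 0 $.
\end {lemma}

\begin {proof}
  The Jacobian determinant of the dominant morphism $ f: \cc \to S $ is a
  non-zero section of $ \omega_\cc \otimes f^* \omega_S^{-1} $. After division
  by a suitable power of a local coordinate on $T$, it restricts to a non-zero
  section of $ L_\nu $.
\end {proof}

The same space of sections bounds the number of parameters of the curve. This
is a form of a well known lemma of Arbarello and Cornalba \cite {AC}.

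\begin {lemma} \label {par-curve}
  Let $S$ be a surface defined over $ \KK $, and let $ \nu: C \to S $ be
  birational onto its image. Then $C$ and $ \nu $ are defined over a field of
  transcendence degree at most $ h^0 (L_\nu) $ over $ \KK $.
\end {lemma}

\begin {proof}
  Set $ D = \nu (C) $, and let $Z$ be the smallest closed subvariety of the
  Hilbert scheme of $S$ which is defined over $ \KK $ and contains $ [D] $. We
  have to show that $ \dim Z \le h^0 (L_\nu) $.

  There is a smooth dense open subset of $Z$, defined over $ \KK $, over which
  the normalization of the universal curve is a smooth family and normalizes
  each fibre. By the choice of $Z$ it contains $ [D] $. A tangent vector
    \[ v \in T_{[D]} Z \subset H^0 (\OO_D (D)) \]
  can be lifted locally along $C$ to this smooth family, uniquely up to
  $ T_C $. Map the lift to $ \nu^* T_S $ and take its exterior product with
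  $ d\nu $. The result is a global section of $ L_\nu $, depending linearly on
  $v$. If this section is zero, then $v$ vanishes on the smooth locus of $D$,
  and hence $ v=0 $. So $ T_{[D]} Z $ embeds into $ H^0 (L_\nu) $.
\end {proof}

It remains to count the parameters of an elliptic surface. We keep the
coordinate on the base fixed.

\begin {lemma} \label {par-surface}
  Let $ \pi: S \to \PP^1 $ be a relatively minimal elliptic fibration with
  $ \mu $ multiple fibres, and let $ \chi = \chi (\OO_S) $. Then $S$ and
  $ \pi $ are defined over a field of transcendence degree at most
  $ 10 \chi + 1 + \mu $.
\end {lemma}

\begin {proof}
  The Jacobian fibration $ J \to \PP^1 $ has the same invariant $ \chi $. So it
  has a Weierstrass equation $ y^2 = x^3 + ax + b $ with binary forms $a$ and
  $b$ of degrees $ 4\chi $ and $ 6\chi $. These have $ 10 \chi + 2 $
  coefficients, one of which can be made equal to 1 by rescaling $x$ and $y$.
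  Let $ \KK $ be the algebraic closure of the field generated by the
  coefficients and by the $ \mu $ points under the multiple fibres.

  Let $ U \subset \PP^1 $ be the open set over which $ \pi $ is smooth. It is
  defined over $ \KK $, and $ \pi^{-1} (U) $ is a torsor under $ J_U $. Its
  class has finite order $r$, because $S$ is projective. By the Kummer sequence
  it therefore comes from $ H^1_{\mathrm {et}} (U, J[r]) $. This group does not
  change under the extension $ \KK \subset \CC $ of algebraically closed fields.
  Hence the torsor is defined over $ \KK $, and so is its relatively minimal
  model $S$.
\end {proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section {The inequality $ g \le 12 $} \label {upper}

We now compare these numbers with the $ 3g-3 $ moduli of the curve. Multiple
fibres give the surface additional parameters, but they also force ramification
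on the curve, and we will play the two effects against each other.

\begin {prop} \label {bound}
  Let $C$ be a very general curve of genus $ g \ge 3 $ which moves on a surface
  $S$ of Kodaira dimension 0 or 1. Assume that $S$ is not birational to the
  product of $C$ with an elliptic curve. Then $ \chi = \chi (\OO_S) \le 3 $,
  and the following holds.
  \begin {enumerate}
    \item If $ \chi \le 1 $ then $ g \le 6 $.
    \item If $ \chi = 2 $ then $ g \le 11 $. If moreover $S$ has Kodaira
      dimension 1 then $ g \le 9 $.
    \item If $ \chi = 3 $ then $ g \le 12 $. In the case $ g=12 $, the minimal
      model of $S$ is an elliptic surface over $ \PP^1 $ without multiple
      fibres, and $C$ has degree 7 or 8 over the base.
  \end {enumerate}
\end {prop}

\begin {proof}
  We may assume that $S$ is minimal. Set
    \[ n = h^0 (L_\nu), \qquad h = h^0 (\nu^* \omega_S), \qquad
       d = \deg \nu^* \omega_S. \]
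  We have $ n > 0 $ by lemma \ref {section}, and $ \omega_S $ is nef, so
  $ 0 \le d \le 2g-2 $. In particular $ n \le g $, and equality implies
  $ d=0 $. Riemann-Roch and the Petri theorem give
  \begin {equation} \label {rr}
    n - h = g - 1 - d, \qquad n h \le g.
  \end {equation}

  A projective K3 surface is defined over a field of transcendence degree at
  most 19, and an abelian surface over one of transcendence degree at most 3.
  Lemma \ref {par-curve} then gives $ g \le 11 $ and $ g \le 3 $, respectively.
  In all other cases there is an elliptic fibration $ \pi: S \to B $, and the
  map $ \varphi = \pi \circ \nu $ is not constant.

  Assume that $B$ has positive genus. Then $ \varphi $ is an isomorphism, so
  $ \pi $ has a section. We get $ \omega_S = \pi^* (\omega_B \otimes M) $ with
  $ \deg M = \chi \ge 0 $, and $ L_\nu = \varphi^* M^{-1} $. As $ n>0 $, the
  bundle $M$ is trivial. The Weierstrass coefficients of $S$ are sections of
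  $ M^4 $ and $ M^6 $, so they are constant. Hence $S$ is one of the excluded
  products.

  So $ B = \PP^1 $. Let $ m_1 F_1,\dots,m_\mu F_\mu $ be the multiple fibres,
  and set
    \[ k = \deg \varphi \ge 2, \qquad
       R = \sum_{i=1}^\mu k \left( 1 - \frac 1 {m_i} \right)
         \ge \frac {\mu k} 2. \]
  With $ A = \varphi^* \OO (1) $, the canonical bundle formula reads
  \begin {equation} \label {canonical}
    \nu^* \omega_S = A^{\chi-2} \Big( \sum_i (m_i-1) \, \nu^* F_i \Big),
      \qquad d = (\chi-2) \, k + R.
  \end {equation}
  If $ \chi \ge 4 $, a non-zero section of $ L_\nu $ therefore gives one of
  $ \omega_C \otimes A^{-2} $. By the base point free pencil trick, this
  contradicts the injectivity of the Petri map of $A$. Hence $ \chi \le 3 $.

  The map $ \varphi $ has at least three branch points. Choose the coordinate
  on $ \PP^1 $ such that three of them are algebraically independent over a
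  field of definition of $C$. Then every field of definition of the pair
  $ (C,\varphi) $ has transcendence degree at least $ 3g $. By lemmas \ref
  {par-curve} and \ref {par-surface} it follows that
  \begin {equation} \label {count}
    3g \le 10 \chi + 1 + \mu + n.
  \end {equation}
  By Riemann's existence theorem, $ (C,\varphi) $ is also defined over the
  algebraic closure of the field generated by the branch points. So there are
  at least $ 3g $ of them. The total ramification is $ 2g-2+2k $, and at least
  $R$ of it lies over the $ \mu $ points under the multiple fibres. Hence
  \begin {equation} \label {hurwitz}
    g \le 2k - 2 - R + \mu.
  \end {equation}
  The right hand side is at most $ 2k - 2 - \mu \, (k/2-1) $, which is at most
  2 for $ \mu \ge 4 $. So we have $ \mu \le 3 $.

  Case 1: $ \chi \le 1 $. For $ \chi = 0 $, (\ref {count}) gives $ 2g \le 4 $,
  which is impossible. Let $ \chi = 1 $. Then either $ n \le g-1 $, or else
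  $ d=0 $, which means $ R=k $ and implies $ \mu \le 2 $. In both cases
  $ \mu + n \le g+2 $, so (\ref {count}) gives $ 2g \le 13 $.

  Case 2: $ \chi = 2 $. Since K3 surfaces have been dealt with, $ \mu \ge 1 $.
  By (\ref {canonical}) we have $ h \ge 1 $. If $ h \ge 2 $, then $ n \le g/2 $
  by (\ref {rr}), and (\ref {count}) gives $ 5g \le 48 $. If $ h=1 $, then
  $ n = g-R $, and (\ref {count}) becomes
    \[ 2g \le 21 + \mu - R. \]
  For $ \mu = 1 $ we have $ k \le 2R $, so $ g \le 3R-1 $ by (\ref {hurwitz}),
  and therefore $ 7g \le 65 $. For $ \mu \ge 2 $ we have $ k \le R $, so
  $ g \le R-2+\mu $, and therefore $ 3g \le 19 + 2\mu \le 25 $. In every case
  $ g \le 9 $.

  Case 3: $ \chi = 3 $. From $ k+R = d \le 2g-2 $ and (\ref {hurwitz}) we get
    \[ 3 \, (R-k) \le 2\mu - 6. \]
  For $ \mu \ge 2 $ the left hand side is at least $ 3 \, (\mu-2) $, which is a
  contradiction. So $ \mu \le 1 $. By (\ref {canonical}) we have $ h \ge 2 $,
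  hence $ n \le g/2 $. Now (\ref {count}) gives $ 5g \le 64 $, i.e.\
  $ g \le 12 $.

  Finally let $ g=12 $, so that $ n \ge 5-\mu $ by (\ref {count}). If
  $ \mu = 1 $, then (\ref {hurwitz}) gives $ 13 \le 2k-R \le k+R = d $. Hence
  $ h = n+d-11 \ge 6 $ and $ nh \ge 24 $, contradicting (\ref {rr}). So
  $ \mu = 0 $ and $ n \ge 5 $. Then (\ref {rr}) forces $ h=2 $ and
  $ n \in \{ 5,6 \} $, and $ k = 13-n $ is 7 or 8.
\end {proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section {Lines and planes on intersections of two quadrics} \label {planes}

The rest of the paper shows that the case $ g=12 $, $ k=7 $ occurs. We fix a
hyperplane $ \PP^5 \subset \PP^6 $. The letter $X$ will denote a smooth
complete intersection of two quadrics in $ \PP^6 $ such that
$ W = X \cap \PP^5 $ is smooth as well. We have $ \omega_X = \OO_X (-3) $ and
$ \omega_W = \OO_W (-2) $.

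Our bundles will be built from ideal sheaves of lines in $W$ and of planes in
$X$. Their $ \Ext $ groups can be computed simultaneously.

\begin {lemma} \label {ext}
  Let $ Y = W $ or $ Y = X $. Let $ \Lambda, \Lambda' \subset Y $ be disjoint
  linear spaces of codimension two, with ideal sheaves $I$ and $I'$, and let
  $N$ be the normal bundle of $ \Lambda $ in $Y$.
  \begin {enumerate}
    \item The natural map $ \Ext^i (I,I') \to \Ext^i (I,\OO_Y) $ is bijective
      for $ i \ge 1 $. These spaces have dimension one for $ i=1 $ and vanish
      for $ i \ge 2 $. The non-split extension of $I$ by $I'$ is locally free
      along $ \Lambda $.
    \item We have $ H^1 (N) = 0 $ and $ \Ext^2 (I,I) = 0 $, and the natural map
      $ H^0 (N) \to \Ext^1 (I,I) $ is surjective.
  \end {enumerate}
\end {lemma}

\begin {proof}
  By adjunction $ \det N $ is trivial, so $ \EExt^1 (I,\OO_Y) = \det N \cong
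  \OO_\Lambda $. As $ \OO_Y $ and $ \OO_\Lambda $ have no higher cohomology, the
  local to global spectral sequence gives
    \[ \Hom (I,\OO_Y) = \CC, \qquad
       \Ext^1 (I,\OO_Y) = H^0 (\EExt^1 (I,\OO_Y)) = \CC, \]
  and $ \Ext^i (I,\OO_Y) = 0 $ for $ i \ge 2 $.

  (i): Since the two spaces are disjoint, $ \Ext^i (I,\OO_{\Lambda'}) = H^i
  (\OO_{\Lambda'}) $. This vanishes for $ i \ge 1 $, and $ \Hom (I,\OO_Y) $
  maps onto it for $ i=0 $. So the first two statements follow from the
  sequence $ 0 \to I' \to \OO_Y \to \OO_{\Lambda'} \to 0 $. Near $ \Lambda $ we
  have $ I' = \OO_Y $, and a non-zero extension class generates $ \EExt^1
  (I,\OO_Y) $ at every point of $ \Lambda $. Hence the extension is locally
  the Koszul resolution of $I$.

  (ii): The bundle $N$ has rank two and trivial determinant, so it is
  isomorphic to its dual. The conormal sequence
    \[ 0 \to \OO_\Lambda (-2)^2 \to \OO_\Lambda (-1)^4 \to N^* \to 0 \]
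  on $ \Lambda = \PP^1 $ or $ \PP^2 $ therefore shows that $ H^1 (N) = 0 $. It
  follows that $ \Ext^1 (I,\OO_\Lambda) $ embeds into $ H^0 (\EExt^1
  (I,\OO_\Lambda)) $. By the Koszul resolution, the map $ \EExt^1 (I,\OO_Y) \to
  \EExt^1 (I,\OO_\Lambda) $ is an isomorphism. So $ \alpha $ is bijective in
  the exact sequence
    \[ H^0 (N) \to \Ext^1 (I,I) \to \Ext^1 (I,\OO_Y)
         \stackrel {\alpha}{\to} \Ext^1 (I,\OO_\Lambda)
         \to \Ext^2 (I,I) \to 0, \]
  which proves the remaining statements.
\end {proof}

Let $ \QQ $ be the space of pairs of quadratic forms on $ \CC^7 $ which define
a fourfold $X$ as above, and $ \QQ' $ the space of pairs of forms on $ \CC^6 $
which define a smooth threefold $W$. We denote their points simply by $X$ and
$W$.

Let $ \TT' $ be the variety of tuples $ (W,\ell_1,\ell_2,\ell_3) $, where the
$ \ell_i \subset W $ are lines spanning $ \PP^5 $. It is open in a vector
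bundle over the space of such triples of lines, hence smooth and irreducible.
Let $ \TT $ be the variety of tuples $ (X,\Pi_1,\Pi_2,\Pi_3) $, where the
$ \Pi_i \subset X $ are pairwise disjoint planes which meet $ \PP^5 $ in three
lines spanning $ \PP^5 $.

\begin {prop} \label {extend}
  The variety $ \TT $ is non-empty, smooth and irreducible, and the map
  $ \TT \to \TT' $ given by intersection with $ \PP^5 $ is dominant.
\end {prop}

\begin {proof}
  To find a point of $ \TT $ we use the classical description of the planes in
  $X$ (see \cite {R}). Let $ f(t) $ be a polynomial of degree 7 with distinct
  roots $ \lambda_0,\dots,\lambda_6 $. The equations
    \[ \sum_i \frac {y_i^2}{f'(\lambda_i)}
       = \sum_i \frac {\lambda_i \, y_i^2}{f'(\lambda_i)} = 0 \]
  define a smooth fourfold $X$. We have $ \sum_i G(\lambda_i) / f'(\lambda_i)
  = 0 $ whenever $ \deg G \le 5 $, so $X$ contains the plane of all points
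  $ (P(\lambda_0) : \cdots : P(\lambda_6)) $ with $ \deg P \le 2 $. For
  $ j=1,2,3 $, let $ \Pi_j $ be obtained from this plane by changing the signs
  of $ y_{2j-1} $ and $ y_{2j} $.

  A common point of two of the $ \Pi_j $ would give two non-zero polynomials
  of degree at most two which agree at three of the $ \lambda_i $ and are
  opposite at the other four. So the planes are disjoint. They also span
  $ \PP^6 $. Indeed, let $ \sum a_i y_i $ vanish on all of them, and let
  $ j \in \{ 1,2,3 \} $. Adding the conditions for the two planes other than
  $ \Pi_j $ gives
    \[ a_0 P(\lambda_0) + a_{2j-1} P(\lambda_{2j-1})
         + a_{2j} P(\lambda_{2j}) = 0 \]
  for all $P$, so these three coefficients vanish.

  The relations $ v_1+v_2+v_3 = 0 $ with $ v_j $ in the cone over $ \Pi_j $
  therefore form a space of dimension two. By disjointness, a relation is
  determined by $ v_1 $ and also by $ v_2 $, and a linear form can be
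  prescribed independently on $ \Pi_1 $ and $ \Pi_2 $. Hence a general linear
  form does not vanish on both $ v_1 $ and $ v_2 $ for any non-zero relation.
  This means that a general hyperplane meets the planes in three lines which
  span it. Taking it as $ \PP^5 $, we get a point of $ \TT $.

  For the other statements we may fix the three lines, because $ GL_6 $ acts
  transitively on the triples in question. They correspond to a decomposition
  $ \CC^6 = U_1 \oplus U_2 \oplus U_3 $, where we take indices modulo 3. Let
  $ \CC^6 \subset \CC^7 $ be defined by the vanishing of the last coordinate.
  Three planes which meet $ \PP^5 $ in the given lines can be written uniquely
  as
    \[ \Pi_i = \PP \, \langle \, U_i, \; e + u_{i-1} \, \rangle, \]
  where $e$ has last coordinate 1 and $ u_i \in U_i $. They are pairwise
  disjoint if and only if all $ u_i $ are non-zero.

  Let $b$ be a symmetric bilinear form on $ \CC^6 $ for which the $ U_i $ are
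  isotropic. An extension of $b$ to $ \CC^7 $ defines a quadric containing
  $ \Pi_i $ if and only if
    \[ b(e,x) = - b(u_{i-1},x) \quad \mbox {for all $ x \in U_i $}, \qquad
       b(e,e) = - 2 \, b(e,u_{i-1}). \]
  The equations on the left determine $ b(e,x) $ for all $ x \in \CC^6 $. Those
  on the right then become $ b(e,e) = 2 \, b(u_{i-2},u_{i-1}) $. So there is
  at most one extension containing all three planes, and it exists if and only
  if
    \[ b(u_1,u_2) = b(u_2,u_3) = b(u_3,u_1). \qquad (*) \]
  For non-zero $ u_i $ these are two independent linear conditions on $b$.
  Hence the tuples $ (e,u_1,u_2,u_3,b,b') $ with $ u_i \neq 0 $, and with both
  $b$ and $b'$ satisfying $(*)$, form a smooth irreducible variety. The part of
  $ \TT $ lying over the given lines is a non-empty open subset of it.

  It remains to show that this variety dominates the space of all pairs
  $ (b,b') $. For general $b$ the pairings between the $ U_i $ are perfect, so
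  orthogonality defines isomorphisms
    \[ \PP (U_1) \to \PP (U_2) \to \PP (U_3) \to \PP (U_1). \]
  A fixed point of their composition gives non-zero vectors $ u_i $ for which
  all three numbers in $(*)$ vanish. If $b'$ is now chosen generally, the three
  numbers $ b'(u_i,u_{i+1}) $ are non-zero, and they can be made equal by
  rescaling the $ u_i $. Then both forms satisfy $(*)$.
\end {proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section {The restriction morphism $ \rho: \MM \to \MM' $} \label {restriction}

We now pass from linear spaces to vector bundles. Let $ \MM $ be the stack of
pairs $ (X,\FF) $ with $ X \in \QQ $ and $ \FF $ a torsion free sheaf on $X$.
Let $ \MM' $ be the stack of pairs $ (W,\FF') $ with $ W \in \QQ' $ and
$ \FF' $ a coherent sheaf on $W$. Both are algebraic and locally of finite type
(\cite {LMB}, thm.\ 4.6.2.1). The equation of $ \PP^5 $ is not a zero divisor
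on a torsion free sheaf, so restriction to $W$ preserves flat families. We get
a commutative diagram
  \[ \begin {CD}
     \MM @>{\rho}>> \MM' \\
    @VVV            @VVV \\
     \QQ    @>>>    \QQ'
  \end {CD} \]

Recall that a coherent sheaf $ \EE $ on the fourfold $X$ is an \emph {Ulrich
sheaf} if $ \EE (-j) $ is acyclic for $ j=1,\dots,4 $. By \cite {ES},
prop.\ 2.1, its direct image under a finite linear projection $ X \to \PP^4 $
is then a trivial bundle. In particular $ \EE $ is globally generated, and it is
locally free because $X$ is smooth.

\begin {prop} \label {ulrich}
  There is a point $ (X,\EE) \in \MM $ at which $ \rho $ is smooth, such that
  $ \EE $ is an Ulrich bundle of rank three with $ \det \EE = \OO_X (3) $.
\end {prop}

\begin {proof}
  By proposition \ref {extend} we can choose a point $ (X,\Pi_1,\Pi_2,\Pi_3) $
  of $ \TT $ at which the differential of $ \TT \to \TT' $ is surjective. Let
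  $ I_i \subset \OO_X $ be the ideal sheaf of $ \Pi_i $, and $ J_i \subset
  \OO_W $ that of the line $ \ell_i = \Pi_i \cap W $. Set
    \[ \FF = \bigoplus_i I_i (1), \qquad
       \FF' = \FF|_W = \bigoplus_i J_i (1). \]

  We first show that $ \rho $ is smooth at $ (X,\FF) $. By lemma \ref {ext} we
  have $ \Ext^2 (\FF,\FF) = 0 $ and $ \Ext^2 (\FF',\FF') = 0 $, so both stacks
  are smooth at the points in question. It therefore suffices to lift every
  first order deformation of $ (W,\FF') $.

  By lemma \ref {ext} (ii) the three lines follow any first order deformation
  of $W$. Subtracting the resulting deformation of $ (W,\FF') $, we are left
  with an element of
    \[ \Ext^1 (\FF',\FF') = \bigoplus_{i,j} \Ext^1 (J_i,J_j). \]
  By the same lemma, the summands with $ i=j $ are obtained by moving the lines
  inside $W$. So the first order deformations of $ (W,\FF') $ are spanned by
  two kinds of elements:
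  \begin {itemize}
    \item Those which come from tangent vectors to $ \TT' $. They lift by our
      choice of the point of $ \TT $.
    \item Those in $ \Ext^1 (J_i,J_j) $ with $ i \neq j $. By lemma \ref {ext}
      (i) this space has dimension one, and the non-split extension of $ I_i $
      by $ I_j $ is locally free along $ \Pi_i $. Its restriction to $W$ is an
      extension of $ J_i $ by $ J_j $ which is locally free along $ \ell_i $,
      and therefore does not split. So these elements lift as well.
  \end {itemize}
  Hence $ \rho $ is smooth on a neighbourhood of $ (X,\FF) $.

  Next we find an Ulrich bundle in this neighbourhood. The sheaves $ \FF (-j) $
  are acyclic for $ j=1,2,3 $, and this is an open condition. By Serre duality
    \[ H^p (\FF (-4)) = \bigoplus_i \Ext^{4-p} (I_i,\OO_X)^*, \]
  which has dimension three for $ p=3,4 $ and vanishes otherwise. Choose
  non-zero classes $ \xi_i \in \Ext^1 (I_i,I_{i+1}) $, with indices modulo 3,
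  and set $ \xi = \xi_1 + \xi_2 + \xi_3 $. The cup product
    \[ \xi: H^3 (\FF (-4)) \to H^4 (\FF (-4)) \]
  is dual to the map which sends the inclusion $ I_{i+1} \to \OO_X $ to the
  image of $ \xi_i $ in $ \Ext^1 (I_i,\OO_X) $. These images are non-zero by
  lemma \ref {ext} (i), so the cup product is bijective.

  As $ \FF $ is unobstructed, there is a one-parameter deformation $ \FF_t $ on
  $X$ with tangent vector $ \xi $. Near $ t=0 $, the cohomology of
  $ \FF_t (-4) $ is computed by a two-term complex given by a $ 3 \times 3 $
  matrix. This matrix vanishes at $ t=0 $, and up to sign its derivative there
  is the cup product with $ \xi $. So it is invertible for small $ t \neq 0 $,
  and $ \EE = \FF_t $ is an Ulrich bundle. It has the same rank and determinant
  as $ \FF $.
\end {proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section {Construction of the surfaces in genus 12} \label {construction}

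Let $ \EE $ be an Ulrich bundle of rank three on $X$ with $ \det \EE = \OO_X
(3) $, and set $ \EE' = \EE|_W $. Two sections $ s_0, s_1 $ of $ \EE $ define
the section $ z_0 s_0 + z_1 s_1 $ of $ \EE \otimes \OO_{\PP^1} (1) $ on
$ X \times \PP^1 $. We call the pair \emph {regular} if $ s_0 $ and $ s_1 $
have no common zero, and if this section vanishes transversally both on
$ X \times \PP^1 $ and on $ W \times \PP^1 $. Since $ \EE $ is globally
generated and $ \dim X < 6 $, a general pair is regular.

For a regular pair, the zero locus in $ X \times \PP^1 $ projects
isomorphically onto the locus $ S \subset X $ where $ s_0 \wedge s_1 = 0 $. So
$S$ and $ C = S \cap W $ are smooth of codimension two in $X$ and $W$,
respectively. The Eagon-Northcott complex gives exact sequences
\begin {gather}
  0 \to \OO_X^2 \to \EE \to I_{S/X} (3) \to 0, \label {res-S} \\
  0 \to \OO_W^2 \to \EE' \to I_{C/W} (3) \to 0. \label {res-C}
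\end {gather}

\begin {lemma} \label {invariants}
  For every regular pair we have:
  \begin {enumerate}
    \item $S$ is a connected minimal surface of Kodaira dimension one with
      $ p_g = 2 $ and $ q=0 $.
    \item $C$ is a connected curve of degree 15 and genus 12.
    \item $ I_{C/W} (2) $ is acyclic, and the only non-zero cohomology group of
      $ I_{C/W} (1) $ is $ H^2 $, which has dimension two.
    \item $ H^1 (T_{\PP^5}|_C) = 0 $.
  \end {enumerate}
\end {lemma}

\begin {proof}
  (i): Since $ \EE (-3) $ is acyclic, (\ref {res-S}) gives $ H^p (I_{S/X}) =
  H^{p+1} (\omega_X)^2 $. So $ h^p (\OO_S) $ equals $ 1,0,2 $ for $ p=0,1,2 $.
  Let $ \pi: S \to \PP^1 $ be the second projection. Adjunction in
  $ X \times \PP^1 $ gives
    \[ \omega_S = (\omega_X \otimes \det \EE)|_S \otimes \pi^* \OO (-2+3)
                = \pi^* \OO (1). \]
  As $ p_g = 2 $, the map $ \pi $ is not constant. Hence $S$ is minimal of
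  Kodaira dimension one.

  (ii) and (iii): The sheaves $ \EE' (-j) $ are acyclic for $ j=1,2,3 $. So
  (\ref {res-C}) gives isomorphisms
    \[ H^p (I_{C/W} (j)) = H^{p+1} (\OO_W (j-3))^2
         \qquad \mbox {for $ j=0,1,2 $}, \]
  which are compatible with multiplication by linear forms. This proves (iii).
  It also shows that $ h^0 (\OO_C) = 1 $ and $ h^0 (\OO_C (1)) = 6 $, and that
    \[ H^1 (\OO_C) = H^3 (\OO_W (-3))^2, \qquad
       H^1 (\OO_C (1)) = H^3 (\OO_W (-2))^2. \]
  These spaces have dimensions 12 and 2. By Riemann-Roch, $C$ has degree 15.

  (iv): By the Euler sequence, $ H^1 (T_{\PP^5}|_C) $ is the cokernel of the
  map $ H^1 (\OO_C) \to H^1 (\OO_C (1))^6 $ given by the coordinates. By the
  above, this map is the sum of two copies of
    \[ H^3 (\OO_W (-3)) \to H^3 (\OO_W (-2))^6. \]
  The latter is Serre dual to the isomorphism $ \CC^6 \to H^0 (\OO_W (1)) $.
\end {proof}

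We can now show that the curves obtained in this way have general moduli.

\begin {prop} \label {twelve}
  A general curve of genus 12 is a hyperplane section of a smooth surface of
  degree 15 in $ \PP^6 $ which is minimal of Kodaira dimension one, with
  $ p_g = 2 $ and $ q=0 $.
\end {prop}

\begin {proof}
  Take $ (X,\EE) $ as in proposition \ref {ulrich}, and a regular pair of
  sections defining $ C \subset S $. Let $ (C_t)_{t \in T} $ be a versal
  deformation of the abstract curve $ C = C_0 $. We extend the data over $T$
  one at a time. At each step we replace $T$ by an \'etale neighbourhood of 0
  if necessary.

  By lemma \ref {invariants} (iv), the embedding $ C \subset \PP^5 $ extends to
  a family of embeddings $ C_t \subset \PP^5 $. By part (iii), the quadrics of
  $ \PP^5 $ map onto $ H^0 (\OO_C (2)) $. As $ H^1 (\OO_C (2)) = 0 $, the two
  equations of $W$ therefore extend to quadrics containing $ C_t $. They define
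  smooth threefolds $ W_t $.

  By part (iii) and semicontinuity, $ I_{C_t/W_t} (1) $ has cohomology only in
  degree two. So by relative duality the spaces
    \[ \Ext^1 (I_{C_t/W_t} (3), \OO_{W_t}) = H^2 (I_{C_t/W_t} (1))^* \]
  are the fibres of a locally free relative $ \Ext $ sheaf on $T$. Hence
  (\ref {res-C}) extends to a flat family of extensions
    \[ 0 \to \OO_{W_t}^2 \to \EE'_t \to I_{C_t/W_t} (3) \to 0. \]
  The sheaves $ \EE'_t $ are locally free, and their two sections are dependent
  exactly along $ C_t $.

  We have thus constructed a morphism $ T \to \MM' $. Since $ \rho $ is smooth
  at $ (X,\EE) $, it lifts to a deformation $ (X_t,\EE_t) $ of $ (X,\EE) $. The
  $ \EE_t $ are Ulrich bundles, as this is an open condition. In particular
  $ \EE_t (-1) $ is acyclic, so the two sections of $ \EE'_t $ extend uniquely
  to sections of $ \EE_t $, varying in a family. These form a regular pair,
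  because they do so for $ t=0 $. They define a surface $ S_t \subset X_t $ as
  in lemma \ref {invariants}, with $ S_t \cap \PP^5 = C_t $. As $T$ dominates
  $ M_{12} $, the proposition follows.
\end {proof}

Together with the known results on K3 surfaces this determines the exact range
of genera.

\begin {prop} \label {final}
  A very general curve $C$ of genus $ g \ge 3 $ lies on a surface of Kodaira
  dimension 0 or 1 with $ \dim |C| > 0 $ if and only if $ g \le 12 $.
\end {prop}

\begin {proof}
  Let $ g \ge 13 $ and assume that there is such a surface. By proposition \ref
  {bound} its minimal model is $ C \times E $ for an elliptic curve $E$. Every
  map $ C \to E $ is constant, so the image of $C$ is a fibre
  $ C \times \{ x \} $. But such a fibre does not move in a linear system.

  The case $ g=12 $ is proposition \ref {twelve}. A general curve of genus 11
  lies on a K3 surface by \cite {MM}. For $ 3 \le g \le 10 $, a general curve
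  of genus $g$ is the normalization of a curve with one node on a K3 surface,
  by the main theorem of \cite {FKPS}. After blowing up the node, it moves in a
  linear system of dimension at least $ (g+1)-3 > 0 $.
\end {proof}

The bounds for the different classes of surfaces are collected in table \ref
{bounds}. We close with some comments on them.
\begin {itemize}
  \item The surfaces of proposition \ref {twelve} have $ C^2 = 15 $, hence
    $ K_S \cdot C = 7 $. So their elliptic fibration cuts out one of the
    pencils of minimal degree on the general curve of genus 12.
  \item For these surfaces the inequality (\ref {count}) reads $ 36 \le 37 $.
    In the other case allowed by proposition \ref {bound} (iii), where the
    pencil has degree 8, it is an equality. We have not decided whether this
    case occurs as well. Nor do we claim that the bound 9 in the table is
    attained.
  \item In genus 10, 11 and 12, a surface of Kodaira dimension one on which a
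    very general curve moves is either birational to a product or has
    $ \chi = 3 $.
\end {itemize}

\begin {table}[ht]
  \[ \begin {array}{|c|c|c|} \hline
    \chi (\OO_S) & \mbox {Kodaira dimension} & \mbox {genus} \\ \hline
    \le 1        & 0 \mbox { or } 1          & g \le 6       \\ \hline
    2            & 0                         & g \le 11      \\ \hline
    2            & 1                         & g \le 9       \\ \hline
    3            & 1                         & g \le 12      \\ \hline
    \ge 4        & 1                         & \mbox {none}  \\ \hline
  \end {array} \]
  \caption {Bounds for the genus $ g \ge 3 $ of a very general curve $C$ moving
    on a surface $S$ which is not birational to $ C \times E $. The bound 11 is
    attained by \cite {MM}, and the bound 12 by proposition \ref {twelve}.}
  \label {bounds}
\end {table}

\begin {thebibliography}{FKPS}

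\bibitem [AC]{AC} E. Arbarello, M. Cornalba, \emph {Su una congettura di
  Petri}, Comment.\ Math.\ Helv.\ 56 (1981).

\bibitem [CFK]{CFK} C. Ciliberto, F. Flamini, A. L. Knutsen, \emph {Ulrich
  bundles on Del Pezzo threefolds}, J. Algebra (2023).

\bibitem [CKL]{CKL} Y. Cho, Y. Kim, K.-S. Lee, \emph {Ulrich bundles on
  intersections of two 4-dimensional quadrics}, Int.\ Math.\ Res.\ Not.\
  (2021).

\bibitem [ES]{ES} D. Eisenbud, F.-O. Schreyer, \emph {Resultants and Chow forms
  via exterior syzygies}, with an appendix by J. Weyman, J. Amer.\ Math.\ Soc.\
  16 (2003).

\bibitem [FKPS]{FKPS} F. Flamini, A. L. Knutsen, G. Pacienza, E. Sernesi, \emph
  {Nodal curves with general moduli on K3 surfaces}, Comm.\ Algebra 36 (2008).

\bibitem [FM]{FM} R. Friedman, J. W. Morgan, \emph {Smooth four-manifolds and
  complex surfaces}, Springer, 1994.

\bibitem [G]{G} D. Gieseker, \emph {Stable curves and special divisors: Petri's
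  conjecture}, Invent.\ Math.\ 66 (1982).

\bibitem [LMB]{LMB} G. Laumon, L. Moret-Bailly, \emph {Champs alg\'ebriques},
  Springer, 2000.

\bibitem [LMS]{LMS} M. Lahoz, E. Macr\`\i, P. Stellari, \emph {Arithmetically
  Cohen-Macaulay bundles on cubic threefolds}, Algebr.\ Geom.\ 2 (2015).

\bibitem [MM]{MM} S. Mori, S. Mukai, \emph {The uniruledness of the moduli
  space of curves of genus 11}, in: Algebraic geometry (Tokyo/Kyoto 1982),
  Lecture Notes in Math.\ 1016, Springer, 1983.

\bibitem [R]{R} M. Reid, \emph {The complete intersection of two or more
  quadrics}, thesis, Cambridge, 1972.

\bibitem [S]{S} E. Sernesi, \emph {General curves on algebraic surfaces},
  J. reine angew.\ Math.

\end {thebibliography}

\end {document}
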